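\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the star density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	How many $k$-edge stars can a large graph of prescribed edge density have?
	By a theorem of Reiher and Wagner, the asymptotic answer is provided by a clique
	or by the complement of a clique. We deduce this from one counting inequality
	for truncated degrees, together with concavity and Descartes' rule of signs.
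	The argument applies directly to an arbitrary graphon.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In 1978 Ahlswede and Katona~\cite{AK} determined how many pairs of adjacent edges
a graph of given order and size can have. Up to one exceptional vertex, the optimum
is reached by a clique with isolated vertices added, or by the complement of such a graph.
This article concerns the asymptotic extension of their result to the star $S_k$ with $k$ edges.

We use the language of graph limits, for which we refer to~\cite{Lov}, although
only the following definitions are needed. A \emph{graphon} is a measurable map
$W\colon[0,1]^2\to[0,1]$ with $W(x,y)=W(y,x)$. The \emph{degree} of a point $x$ is
$d_W(x)=\int_0^1W(x,y)\dd y$, and the densities of edges and of $k$-edge stars in $W$ are
\[
	t(K_2,W)=\int_0^1d_W(x)\dd x
	\qquad\text{and}\qquad
	t(S_k,W)=\int_0^1d_W(x)^k\dd x\,.
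\]
At edge density $\gamma$ the two constructions look as follows. In the \emph{clique},
a set of measure~$\sqrt\gamma$ has degree $\sqrt\gamma$ and all other points are isolated.
In the \emph{anticlique}, a set of measure $\eta=1-\sqrt{1-\gamma}$ has degree $1$ and
all other points have degree $\eta$. Their star densities are the two terms in the
following bound, which is therefore sharp.

\begin{thm}[Reiher and Wagner~\cite{RW}]\label{thm:main}
	For every integer $k\ge1$ and every graphon~$W$ we have
	\begin{equation}\label{eq:main}
		t(S_k,W)\le\max\bigl(\gamma^{(k+1)/2},\,\eta+(1-\eta)\eta^k\bigr)\,,
	\end{equation}
	where $\gamma=t(K_2,W)$ and $\eta=1-\sqrt{1-\gamma}$.
	If $k\ge2$, then there exists $\gamma_k\in(0,1)$ such that the maximum equals its second
	term when $0\le\gamma\le\gamma_k$ and its first term when $\gamma_k\le\gamma\le1$.
\end{thm}

Kenyon, Radin, Ren, and Sadun~\cite{KRRS} had conjectured this bound and verified it for
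$k\le30$. The proof in~\cite{RW} introduces a class of convex functions, defined by two
conditional inequalities involving second derivatives. It treats all members of this class
at once by induction over step graphons, shows by a long calculation that $x^k$ is a member,
and ends with an approximation argument. Cairncross and Mubayi~\cite{CM} found an error
in the induction and repaired it by adding a compactness argument. As far as we know,
this is the only previous proof covering all $k$.

Cliques and anticliques are also extremal for the path with four edges, as shown by
Nagy~\cite{Nagy}, and for all paths of odd order, as shown by Yang and Zeng~\cite{YZ}.
This is not so for every graph~\cite{DS}, but Blekherman and Patel~\cite{BP} proved that
one may always restrict attention to threshold graphs. The recent arguments in~\cite{YZ}
and~\cite{BGLMMV} pass to threshold graphs, reduce the number of parts to three, and then
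solve an optimisation problem.

Our proof of Theorem~\ref{thm:main} leaves the graphon unchanged and involves no induction,
compactness, or approximation. Since $\gamma$ is fixed, the task is to bound the integral
of the concave function $x-x^k$ of the degrees from below. In Section~\ref{sec:trunc} we obtain
such a bound for a piecewise linear function with two break points, which are read off from~$W$.
In Section~\ref{sec:power} we fit a multiple of this function under $x-x^k$.

The ingredients are classical. The estimate~\eqref{eq:count} below is the easy direction of the
degree sequence criteria of Gale~\cite{Gale} and Ryser~\cite{Ryser}, and is closely related to
that of Erd\H os and Gallai~\cite{EG}. Comparing a power function with a simpler function
adapted to the extremal degrees is a standard device; see~\cite{CLZ} for a recent use.
Our contribution is the choice of the break points and the resulting comparison.
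The transition point~$\gamma_k$ is located by studying the quotient of the two bounds,
as is done for paths in~\cite{YZ}, where Descartes' rule also appears.

\section{An inequality for truncated degrees}
\label{sec:trunc}

Fix $\gamma\in(0,1)$ and put $\kappa=\sqrt\gamma$ and $\eta=1-\sqrt{1-\gamma}$. Then
\[
	\gamma=\kappa^2=\eta(2-\eta)
	\qquad\text{and}\qquad
	0<\eta<\gamma<\kappa<1\,.
\]

\begin{defi}
	A pair $(a,b)\in[\eta,\kappa]^2$ is \emph{admissible} if $a=\eta$ or $b=\kappa$.
	For such a pair we set
	\[
		L_{a,b}(x)=\min(x,a)+\min(x,b)-(a+b)x
		\qquad\text{and}\qquad
		N(a,b)=ab+(1-a-b)\gamma\,.
	\]
\end{defi}

Admissible pairs satisfy $a\le b$. They also satisfy $N(a,b)>0$, because
\begin{equation}\label{eq:N}
	N(\eta,b)=\eta(1-\eta)(2-\eta-b)
	\qquad\text{and}\qquad
	N(a,\kappa)=\kappa(1-\kappa)(a+\kappa)\,.
\end{equation}
The next statement is all that we need to know about graphons.

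\begin{prop}\label{prop:trunc}
	For every graphon $W$ of edge density $\gamma$ there is an admissible pair $(a,b)$ with
	\[
		\int_0^1L_{a,b}\bigl(d_W(x)\bigr)\dd x\ge N(a,b)\,.
	\]
\end{prop}

\begin{proof}
	Write $d=d_W$ and let $f(u)$ be the measure of $\{x\colon d(x)>u\}$.
	Given an admissible pair $(a,b)$, let $A=\{x\colon d(x)>a\}$ and $B=\{x\colon d(x)>b\}$.
	Multiplying the inequality $\one_A(x)+\one_B(y)\le1+\one_A(x)\one_B(y)$ by $W(x,y)$
	and integrating, we get
	\begin{equation}\label{eq:count}
		\int_Ad+\int_Bd\le\gamma+f(a)f(b)\,.
	\end{equation}
	Now $\int_0^1\min(d,a)=\gamma-\int_Ad+af(a)$, and likewise for $b$. Hence
	\begin{align*}
		\int_0^1L_{a,b}\bigl(d(x)\bigr)\dd x
		&\ge(1-a-b)\gamma+af(a)+bf(b)-f(a)f(b)\\
		&=N(a,b)-\bigl(f(a)-b\bigr)\bigl(f(b)-a\bigr)\,,
	\end{align*}
	and it suffices to find an admissible pair with $\bigl(f(a)-b\bigr)\bigl(f(b)-a\bigr)\le0$.

	Markov's inequality, applied to $d$ and to $1-d$, gives
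	\[
		\kappa f(\kappa)\le\gamma=\kappa^2
		\qquad\text{and}\qquad
		(1-\eta)\bigl(1-f(\eta)\bigr)\le1-\gamma=(1-\eta)^2\,,
	\]
	that is, $f(\kappa)\le\kappa$ and $f(\eta)\ge\eta$.
	If $f(\kappa)\ge\eta$ we take the pair $\bigl(f(\kappa),\kappa\bigr)$, and if
	$f(\eta)\le\kappa$ we take $\bigl(\eta,f(\eta)\bigr)$. In either case the pair is admissible
	and the product vanishes. Otherwise $f(\kappa)<\eta$ and $f(\eta)>\kappa$, so the
	product is negative for the pair~$(\eta,\kappa)$.
\end{proof}

\section{The comparison with power functions}
\label{sec:power}

We keep the notation of the previous section, fix an integer $k\ge2$, and set
\[
	F(x)=x-x^k
	\qquad\text{and}\qquad
	m=\min\bigl(\kappa F(\kappa),\,(1-\eta)F(\eta)\bigr)>0\,.
\]
The two terms in this minimum are the values of $\int_0^1F\bigl(d_W(x)\bigr)\dd x$ for
the clique and for the anticlique. We shall use Descartes' rule of signs: the number of
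positive zeros of a nonzero real polynomial, counted with multiplicity, is at most the number
of sign changes in the sequence of its nonzero coefficients.

\begin{prop}\label{prop:power}
	If $(a,b)$ is admissible and $x\in[0,1]$, then
	\[
		N(a,b)F(x)\ge mL_{a,b}(x)\,.
	\]
\end{prop}

\begin{proof}
	The left side is concave in $x$, the right side is affine on each of the intervals
	$[0,a]$, $[a,b]$, and $[b,1]$, and both sides vanish at $0$ and at $1$.
	So we only have to check the points $x=a$ and $x=b$, where the claim reads
	\begin{align}
		N(a,b)F(a)&\ge m\,a(2-a-b)\,,\label{eq:a}\\
		N(a,b)F(b)&\ge m\,(1-b)(a+b)\,.\label{eq:b}
	\end{align}
	By~\eqref{eq:N}, the case $a=\eta$ of~\eqref{eq:a} says $(1-\eta)F(\eta)\ge m$,
	and the case $b=\kappa$ of~\eqref{eq:b} says $\kappa F(\kappa)\ge m$.
	Both are true by the definition of $m$. Moreover, \eqref{eq:a} and~\eqref{eq:b}
	coincide when $a=b$. Thus both inequalities hold for each of the pairs
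	$(\eta,\eta)$, $(\eta,\kappa)$, and $(\kappa,\kappa)$.
	It remains to prove~\eqref{eq:a} for $b=\kappa$ and $\eta<a<\kappa$,
	and~\eqref{eq:b} for $a=\eta$ and $\eta<b<\kappa$.
	In each case we already know the inequality at both ends of the interval.

	For $b=\kappa$ we divide~\eqref{eq:a} by $a$ and obtain the equivalent form
	\[
		\kappa(1-\kappa)\bigl(\kappa+a-\kappa a^{k-1}-a^k\bigr)-m(2-\kappa-a)\ge0\,.
	\]
	The left side is concave in $a$. Being nonnegative at $\eta$ and at $\kappa$,
	it is nonnegative in between.

	For $a=\eta$ we divide~\eqref{eq:b} by $\eta(1-\eta)(1-b)$. With
	$\mu=\frac{m}{\eta(1-\eta)}$ it becomes $P(b)\ge0$, where
	\begin{align*}
		P(x)&=(2-\eta-x)\,\frac{x-x^k}{1-x}-\mu(\eta+x)\\
		&=-\mu\eta+(2-\eta-\mu)x+(1-\eta)\sum_{i=2}^{k-1}x^i-x^k\,.
	\end{align*}
	Whatever the sign of $2-\eta-\mu$, these coefficients change sign at most twice,
	so $P$ has at most two positive zeros, counted with multiplicity.
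	Suppose that $P(b)<0$ for some $b\in(\eta,\kappa)$. Then $P$ is negative at $0$, at $b$,
	and for large $x$, but nonnegative at $\eta$ and at $\kappa$. Counted with multiplicity,
	it therefore has at least two zeros in $(0,b)$ and at least two in $(b,\infty)$,
	a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	If $k=1$ or $\gamma\in\{0,1\}$, then $t(S_k,W)\le\gamma=\gamma^{(k+1)/2}$.
	Otherwise let $(a,b)$ be the pair supplied by Proposition~\ref{prop:trunc}.
	By Proposition~\ref{prop:power},
	\[
		\gamma-t(S_k,W)=\int_0^1F\bigl(d_W(x)\bigr)\dd x
		\ge\frac{m}{N(a,b)}\int_0^1L_{a,b}\bigl(d_W(x)\bigr)\dd x\ge m\,.
	\]
	Since $\gamma-\kappa F(\kappa)=\gamma^{(k+1)/2}$ and
	$\gamma-(1-\eta)F(\eta)=\eta+(1-\eta)\eta^k$, this is~\eqref{eq:main}.

	Now let $k\ge2$ and let $\gamma$ vary. Both terms of the maximum vanish at $\gamma=0$.
	As $\gamma=\eta(2-\eta)$ increases with $\eta\in(0,1]$, we may study their quotient
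	\[
		R(\eta)=\frac{\eta+(1-\eta)\eta^k}{\bigl(\eta(2-\eta)\bigr)^{(k+1)/2}}
	\]
	as a function of $\eta$. Differentiation gives
	\begin{align*}
		\frac{\gamma^{(k+3)/2}}{\eta}\,R'(\eta)
		&=(2-\eta)\bigl(1+k\eta^{k-1}-(k+1)\eta^k\bigr)\\
		&\qquad-(k+1)(1-\eta)\bigl(1+\eta^{k-1}-\eta^k\bigr)\\
		&=(k\eta-k+1)\bigl(1-\eta^{k-1}\bigr)\,.
	\end{align*}
	So $R$ is strictly decreasing on $\bigl(0,1-\frac1k\bigr]$ and strictly increasing on
	$\bigl[1-\frac1k,1\bigr]$. We also have $R(1)=1$ and $R(\eta)\to\infty$ as $\eta\to0$.
	Hence there is $\eta_k\in\bigl(0,1-\frac1k\bigr)$ with $R>1$ on $(0,\eta_k)$,
	$R(\eta_k)=1$, and $R<1$ on $(\eta_k,1)$. The number $\gamma_k=\eta_k(2-\eta_k)$ has
	the required property.
\end{proof}

\begin{rem}
	The proof gives the same conclusions about $\int_0^1d_W(x)^k\dd x$ for every real $k>2$.
	Integrality was used only to count the zeros of $P$. For real $k>2$, the first formula
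	for $P$ defines an analytic function on $(0,\infty)$ that is negative near $0$ and for
	large $x$. The product $(1-x)P(x)$ is a nontrivial linear combination of the five powers
	$1$, $x$, $x^2$, $x^k$, and $x^{k+1}$, so by repeated use of Rolle's theorem it has at most
	four positive zeros, counted with multiplicity. Thus $P$ has at most three, which still
	yields the contradiction.
\end{rem}

\end{document}
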